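\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbf{t}}
\newcommand{\tb}{\mathfrak{t}}
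\newcommand{\cC}{\mathcal{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Unitary Discriminants of $\SL_n(q)$ and $\SU_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n\geq 3$ and all prime powers $q$ we determine the unitary discriminants of the even degree indicator `o' irreducible characters of $\SL_n(q)$ and $\SU_n(q)$, and of every group between these and $\GL_n(q)$, resp.\ $\GU_n(q)$.
\end{abstract}

\section{Introduction}

An absolutely irreducible representation of a finite group $G$ over a non-real abelian number field fixes a Hermitian form that is unique up to scalars. In even degree the discriminant of this form does not depend on the scalar. It is the \emph{unitary discriminant} of the character, and it specifies the unitary group containing the image of $G$. The theory of this invariant is due to Nebe \cite{Nebe}, following the orthogonal theory of Nebe and Parker \cite{NP}.

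For a family of groups of Lie type one asks for formulas valid for all $q$. Such formulas for orthogonal discriminants are given in \cite{BN} for $\SL_2(q)$, in \cite{HN23} for $\SL_3(q)$ and $\SU_3(q)$, and in \cite{Hoyer} for $\GL_n(q)$ with $q$ odd. The work closest to ours is that of Hoyer and Nebe \cite{HN25}, who treat the unitary discriminants of $\SL_3(q)$ and $\SU_3(q)$ and propose the extension to higher rank.

Here we settle the linear and unitary groups for all $n\geq 3$ and all $q$. The results are Theorem \ref{even} for even $q$ and Theorem \ref{odd} for odd $q$. They need no hypothesis on Schur indices. For even $q$ the discriminant is read off from the degree and at most two hook lengths. For odd $q$ the discriminant algebra is a sum of at most three explicit quaternion classes.

The main difficulty is that a character may have a smaller field of values than its cuspidal support, so that the natural models of the representation live over too large a field. This already matters for $n=3$. Remark \ref{thirteen} exhibits a character of $\SL_3(13)$ with unitary discriminant $-3$, which corrects the value $-1$ in \cite[Theorem 3.4]{HN25}.

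Sections \ref{methods} and \ref{general} provide the tools and the notation. In Section \ref{seceven} we write the determinant for even $q$ as the torsion of an exact complex of Whittaker spaces. This is a real number that can be computed over $\C$, so the field of definition plays no role. In Section \ref{secodd} we treat odd $q$. As in \cite{HN23,Hoyer,HN25} we split off the fixed space of a Sylow $p$-subgroup. The Galois action on this space is then controlled by a Sylow $2$-subgroup of the Weyl group. For the other Lie types we only obtain the partial result in Remark \ref{othertypes}.

\section{Methods}\label{methods}

\subsection{Hermitian forms}

Let $K\subseteq\R$ be a field and $L=K(\sqrt{\delta})$ with $\delta<0$. All $L/K$-Hermitian spaces are positive definite. Their determinants lie in $K^\times/N_{L/K}(L^\times)$. We write $\Br(K)$ additively and denote by $(a,b)$ the class of the quaternion algebra with parameters $a,b\in K^\times$. For $V$ of even dimension put
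\[\Delta(V):=\bigl(\delta,(-1)^{\dim(V)/2}\det V\bigr)\in\Br(K).\]
This class is additive in orthogonal sums. It is the Clifford invariant of the quadratic form $v\mapsto h(v,v)$ over $K$, where $h$ is the form on $V$ \cite[Remark 10.1.4]{Sch}.

Let $F\subseteq\R$ be a finite extension of $K$, and let $V$ be obtained from an $FL/F$-Hermitian space $V'$ of dimension $k$ by applying the trace. Diagonalising $V'$ gives
\begin{equation}\label{transfer}
\det V=\operatorname{disc}(F/K)^k\,N_{F/K}(\det V').
\end{equation}
For even $k$ the projection formula hence yields $\Delta(V)=\cores_{F/K}\Delta(V')$.

\begin{definition}
Let $\chi\in\Irr(G)$ have even degree. Let $L\supseteq\Q(\chi)$ be a non-real abelian number field with real subfield $K$, and let $\mathcal A$ be the simple component of $LG$ belonging to $\chi$. Then $\Delta_L(\chi)\in\Br(K)$ is the class of the discriminant algebra \cite[\S10]{BOI} of $\mathcal A$ with the involution $\sum a_gg\mapsto\sum\overline{a_g}g^{-1}$.
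\end{definition}

For indicator `o' and $L=\Q(\chi)$ this is the unitary discriminant algebra of $\chi$. It commutes with scalar extension and equals $\Delta(V)$ if $\chi$ is afforded by an $LG$-module $V$ \cite[(10.35)]{BOI}. The unitary discriminant is then the unique norm class $b$ with $\Delta_L(\chi)=(\delta,b)$.

\begin{remark}\label{reduction}
To prove a formula for $\Delta_L(\chi)$ we may assume that such a module $V$ exists. Indeed, let $K'$ be the function field of the Weil restriction to $K$ of the Severi--Brauer variety of $\mathcal A$. Then $K'L$ splits $\mathcal A$. The kernel of $\Br(K)\to\Br(K')$ is generated by $\cores_{L/K}[\mathcal A]$ \cite[Corollary 2.12]{MT}, which is zero by \cite[(3.1)]{BOI}. As $K$ is algebraically closed in $K'$, Galois groups of algebraic extensions do not change. The variety is rational over $\R$, so a generic real point embeds $K'$ in $\R$. We make this extension tacitly in all proofs.

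We may also replace $K$ by an extension of odd degree, since this is injective on the $2$-torsion of $\Br(K)$.
\end{remark}

\subsection{Anticommuting operators}

The first lemma is a form of the $Q_8$-trick of \cite{Nebe}.

\begin{lemma}\label{quat}
If $x,y\in\GL(V)$ are skew-adjoint with $xy=-yx$, $x^2=a\in K$ and $y^2=b\in K$, then $\dim V=2k$ is even and $\Delta(V)=k\,(a,b)$.
\end{lemma}

\begin{proof}
As $a,b<0$, the operators generate a quaternion division algebra over $K$, on which the adjoint is the canonical involution. So the quadratic form $h(v,v)$ is an orthogonal sum of $k$ multiples of the norm form. Each has Clifford invariant $(a,b)$.
\end{proof}

\begin{lemma}\label{pair}
Let $A$ be a finite abelian group acting on $V$ by isometries, with weight spaces $0\neq V_\omega\leq V\otimes_L\C$, $\omega\in\Omega$. Let $y\in\GL(V)$ be self-adjoint with $yV_\omega=V_{\omega'}$ for a fixed point free involution $\omega\mapsto\omega'$ of $\Omega$. Assume that $k=\dim V_\omega$ and $c=\det(y^2|V_\omega)\in K$ do not depend on $\omega$. Let $x$ be a skew-adjoint element of the image of $LA$ with $\omega'(x)=-\omega(x)\neq0$ for all $\omega$. Then
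\[\Delta(V)=(a,\delta^kc),\qquad\text{where } a=\prod_{\{\omega,\omega'\}}\omega(x)^2 .\]
\end{lemma}

\begin{proof}
The self-adjoint elements in the image of $LA$ that commute with $y$ form an \'etale $K$-algebra $F_0$. Its homomorphisms to $\C$ correspond to the pairs $\{\omega,\omega'\}$, so $x^2\in F_0$ has norm $a$. The algebra $F_0[y^2]$ is commutative, consists of self-adjoint operators, and commutes with $x$ and $y$. It is a product of fields $F_j$. Accordingly $V$ is an orthogonal sum of traces of $F_jL/F_j$-Hermitian spaces, of dimensions $2k_j$ say. Apply Lemma \ref{quat} to $x$ and $\sqrt\delta\,y$ on each of them. The projection formula gives
\[\Delta(V)=\sum_jk_j\cores_{F_j/K}(x^2,\delta y^2)=\cores_{F_0/K}(x^2,\delta^kc)=(a,\delta^kc).\qedhere\]
\end{proof}

\subsection{Exact complexes}

The \emph{torsion} of a finite exact complex $(C^i,d_i)$ of Hermitian spaces is
\[\tau(C):=\prod_i\det\bigl(d_i^*d_i\mid(\ker d_i)^\perp\bigr)^{(-1)^i}\in K^\times .\]
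This number does not change under extension of scalars to $\C$. Since $C^i$ is the orthogonal sum of $\operatorname{im}d_{i-1}$ and $(\ker d_i)^\perp$, we have
\begin{equation}\label{torsion}
\prod_i\det C^i=\tau(C)\quad\text{modulo norms}.
\end{equation}
The torsion is multiplicative along filtrations with exact quotients \cite[Theorem 3.1]{Milnor}. The mapping cone of an isomorphism $(g_i)$ of complexes is exact, and its torsion is the alternating product of the $\det(g_i^*g_i)$.

\section{The linear and unitary groups, general results}\label{general}

\subsection{The groups}

Let $q$ be a power of the prime $p$, $n\geq3$ and $m:=\lfloor n/2\rfloor$. Put $\tG=\tG_n:=\GL_n(q)$ if $\eps=+$ and $\tG=\tG_n:=\GU_n(q)$ if $\eps=-$, where the Gram matrix is antidiagonal with entries $1$. From now on $G$ is any subgroup of $\tG$ containing all elements of determinant $1$.

Let $T$, $U$ and $B=TU$ be the groups of diagonal, upper unitriangular and upper triangular matrices in $G$. For $\eps=-$ the elements of $T$ have the form
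\[\diag(t_1,\dots,t_m,t_0,t_m^{-q},\dots,t_1^{-q}),\]
where $t_0$ only occurs for odd $n$. The Weyl group $W$ is $S_n$ for $\eps=+$. For $\eps=-$ it is generated by $S_m$ and the \emph{sign changes} $t_i\mapsto t_i^{-q}$. In this case the root groups are copies of $\F_q$ for the roots $2e_i$, and of $\F_{q^2}$ for $e_i\pm e_j$ and $e_i$. The roots $e_i$ only occur for odd $n$, and their groups are taken modulo those of $2e_i$.

A set $I$ of simple roots defines a Levi subgroup
\begin{equation}\label{levi}
M_I=\GL_{a_1}(\bar q)\times\dots\times\GL_{a_k}(\bar q)\times\tG_{n_0}\leq\tG ,
\end{equation}
where $\bar q=q$ and $n_0=0$ if $\eps=+$, and $\bar q=q^2$ if $\eps=-$. The unipotent radical of the corresponding lower triangular parabolic subgroup is $U_I^-$.

\subsection{The characters}

We recall the standard description of $\Irr(\tG)$, see \cite{LS} and \cite[Chapters 3 and 4]{GM}. The characters $\chi_\lambda$ are labelled by the functions $\lambda$ that attach a partition $\lambda(f)$ to each orbit $f$ of $x\mapsto x^{\eps q}$ on $\overline{\F}_q^{\times}$, such that $\sum|f|\,|\lambda(f)|=n$. The degree of $\chi_\lambda$ is prime to $p$ if and only if every $\lambda(f)$ has at most one row.

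A character is \emph{generic} if it occurs in the Gelfand--Graev character, which is multiplicity free. Harish-Chandra induction of a generic irreducible character yields exactly one generic constituent, of multiplicity one. Induction of a non-generic one yields none.

Call $f$ of \emph{type B} if $\eps=-$ and $|f|$ is odd, and of \emph{type A} otherwise.
\begin{itemize}
\item In type A the \emph{shape} of $f$ is the Young diagram of $\lambda(f)$. We put $Q_f:=q^{|f|}$.
\item In type B let $(t,t-1,\dots,1)$ be the $2$-core of $\lambda(f)$. The \emph{shape} of $f$ is the $2$-quotient $(\alpha,\beta)$, where $\alpha$ is read off from those numbers $\lambda(f)_i-i$ that are congruent to $t-1$ modulo $2$. We put $Q_f:=q^{2|f|}$ and $R_f:=q^{(2t+1)|f|}$.
\end{itemize}
Each box in the shape of $f$ contributes a cuspidal character $\sigma_f$ of $\GL_{d_f}(\bar q)$ to the cuspidal support of $\chi_\lambda$. Here $d_f=|f|/2$ if $\eps=-$ and $f$ has type A, and $d_f=|f|$ otherwise. The $2$-cores label the remaining cuspidal character of a unitary group, which is generic if and only if $t\leq1$ for all $f$. For $\eps=-$ a sign change replaces $\sigma_f$ by a character $\sigma_f^*$, and $\sigma_f^*=\sigma_f$ exactly in type B.

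The endomorphism algebra of the Harish-Chandra series is $\bigotimes_f\mathcal H_f$. Here $\mathcal H_f$ is the Hecke algebra of type A with parameter $Q_f$, resp.\ of type B with parameters $Q_f$ and $R_f$. The character $\chi_\lambda$ corresponds to $\bigotimes_fS_f$, where $S_f$ is the Specht module for the shape of $f$ (see also \cite{DVV} for the labelling in type B). By the comparison theorem of Howlett and Lehrer \cite[Section 3.2]{GM}, Harish-Chandra restriction corresponds to restriction to parabolic subalgebras. Generic characters correspond to sign representations.

\subsection{Seminormal forms}

For the box $x$ in row $i$ and column $j$ put $u_x:=Q_f^{j-i}$ in type A. In type B put $u_x:=R_fQ_f^{j-i}$ for $x\in\alpha$ and $u_x:=-Q_f^{j-i}$ for $x\in\beta$. Two boxes are \emph{comparable} if they lie in the same diagram and one is weakly above and weakly left of the other. For distinct boxes $x,y$ of the same $f$ that are incomparable or lie in the same column put
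\[\xi(x,y):=\frac{u_x-Q_f^{-1}u_y}{u_x-u_y}\in\Q .\]
For all other pairs put $\xi(x,y):=1$. We view a standard tableau $\tb$ as an ordering of the boxes and define $w(\tb):=\prod_{x\text{ before }y}\xi(x,y)$.

The module $S_f$ has a rational seminormal basis $(v_\tb)$, adapted to the usual chain of parabolic subalgebras \cite[Section 10.1]{GP}. Let $x$ immediately precede $y$ in $\tb$, and assume that interchanging them gives a standard tableau $\tb'$. The corresponding generator $T_s$ acts on $\langle v_\tb,v_{\tb'}\rangle$ with eigenvalues $Q_f$ and $-1$, and
\begin{equation}\label{seminormal}
Q_f-T_s\ \text{ has the diagonal entries }\ Q_f\,\xi(x,y)\ \text{ and }\ Q_f\,\xi(y,x).
\end{equation}
For a form making the generators self-adjoint the basis is orthogonal. The quotient of the square lengths of $v_\tb$ and $v_{\tb'}$ is the quotient of the off-diagonal entries of $T_s$. As $Q_f-T_s$ is singular, this is $\xi(x,y)\xi(y,x)$ up to a square. So if $k_f:=\dim S_f$ is even, the determinant of the form is
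\begin{equation}\label{gram}
D_f:=\prod_{\tb}w(\tb),
\end{equation}
the product over the standard tableaux of the shape of $f$. These are the Gram determinants of \cite{DJ} and \cite{DJM}, up to squares.

\section{The unitary discriminants for $q$ even}\label{seceven}

Throughout this section $q$ is a power of $2$.

\begin{definition}\label{defD}
Suppose that $\lambda(f)$ has more than one row for exactly one $f$, and that the third row of this partition has length at most $1$. Let $h_1,h_2$ be the hook lengths of the boxes $(1,1)$ and $(2,1)$ of $\lambda(f)$, put $x:=q^{|f|}$, and define $D(\lambda)$ as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
type of $f$ & hook lengths & $D(\lambda)$\\
\midrule
A & arbitrary & $(x^{h_1}-1)(x^{h_2}-1)$\\
B & both even & $(x^{h_1}-1)(x^{h_2}-1)$\\
B & exactly one of them, $h$, is odd & $x^h+1$\\
B & both odd & $1$\\
\bottomrule
\end{tabular}
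\end{center}
For all other $\lambda$ put $D(\lambda):=1$.
\end{definition}

\begin{theorem}\label{even}
Let $q$ be even, let $\chi\in\Irr(G)$ have even degree, and let $\chi_\lambda\in\Irr(\tG)$ lie above $\chi$. Then
\[\Delta_L(\chi)=\begin{cases}
(\delta,D(\lambda))+\frac{\chi(1)}2\,(-1,-1)&\text{if $\eps=-$, $q=2$ and $n$ is odd,}\\[2pt]
\bigl(\delta,(-1)^{\chi(1)/2}D(\lambda)\bigr)&\text{otherwise.}
\end{cases}\]
\end{theorem}

For $n=3$ and $q\geq4$ the characters of indicator `o' have $\lambda(f)=(1,1)$, and we recover the discriminant $q+1$ of \cite[Theorems 3.5 and 5.1]{HN25}.

The group $\tG/G$ is cyclic of odd order, so an odd number of characters lie above $\chi$. They all have the same $D(\lambda)$. After an extension of odd degree one of them has its values in $L$. Its module is an orthogonal sum of an odd number of translates of a module for $\chi$. We may therefore assume that $G=\tG$ and $\chi=\chi_\lambda$.

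\subsection{Restriction to the Sylow $2$-subgroup}

Let $U^{(h)}$ consist of the $u\in U$ with $u_{ij}=0$ for $0<j-i<h$. This is a central series with elementary abelian quotients. Write $V=V'\perp V''$, where $V'$ is the fixed space of $U^{(2)}$.

\begin{lemma}\label{sylow}
If $\eps=-$, $q=2$ and $n$ is odd, then $\Delta(V'')=\frac{\dim V''}{2}(-1,-1)$. In all other cases $\det V''=1$.
\end{lemma}

\begin{proof}
The space $V''$ is the orthogonal sum of the eigenspaces $V_\psi$ for the non-trivial characters $\psi$ of the groups $U^{(h)}/U^{(h+1)}$, $h\geq2$. These are $LU$-modules. Choose a position $(i,j)$ with $j-i=h$ at which $\psi$ is non-trivial, with $i+j\leq n+1$ if $\eps=-$. For $\eps=-$ we then have $i<m$, unless $n$ is odd and $(i,j)=(m,m+2)$.

Leave this exception aside. Put $l:=m+1$ if $\eps=-$, $n$ is odd and $i+j=n$, and put $l:=i+1$ otherwise. The root elements at $(i,l)$ act on $V_\psi$ through an elementary abelian $2$-group $Y$, whose eigenspaces are defined over $L$. Consider root elements with entries $a$ at $(i,l)$ and $b$ at $(l,j)$. Modulo $U^{(h+1)}$ their commutator is the root element at $(i,j)$ with entry $ab$, or with entry $ab+(ab)^q$ if $\eps=-$ and $i+j=n+1$. So the root elements at $(l,j)$ permute the eigenspaces of $Y$ through a non-trivial group of translations. Hence $V_\psi$ is a sum of an even number of isometric spaces, and $\det V_\psi=1$. For $\eps=-$ and odd $n$, both $a$ and $b$ range over $\F_{q^2}$. Then $q^2$ divides $\dim V_\psi$, and $\Delta(V_\psi)=0$.

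In the exceptional position $U\cap\SU_3(q)$ acts on $V_\psi$ through an extraspecial group of order $2q^2$ with centre $\{\pm1\}$. For $q\geq4$ this group contains an involution that is conjugate to its negative, so $\det V_\psi=1$. For $q=2$ it is $Q_8$ and Lemma \ref{quat} applies.
\end{proof}

Now fix a character $\psi$ of $U/U^{(2)}$ that is non-trivial on all simple root groups. Put
\[V_I:=\{v\in V\mid U_I^-\text{ fixes $v$, and $U\cap M_I$ acts on $v$ by }\psi\}.\]
Let $w_0$ and $w_I$ be the longest elements of $W$ and $W_I$. A lift of $w_0w_I$ maps $V_I$ onto the eigenspace of a character of $U/U^{(2)}$ with support $-w_0(I)$. The characters with a given support form one $T$-orbit of odd length. Therefore
\begin{equation}\label{detVprime}
\det V'=\prod_I\det V_I .
\end{equation}

\subsection{The complex of Whittaker spaces}

For $J\subseteq I$, averaging over $U_J^-$ maps $V_I$ to $V_J$, and these maps are transitive. With the usual signs they form a complex $C(\chi)$ over $L$, in which $V_I$ has the degree $k$ from \eqref{levi}. It is the Whittaker part of the duality complex of Deligne and Lusztig \cite{DL}. Inside $C(\chi)$ we divide the form on $V_I$ by $|U\cap M_I|$. The rest of this subsection takes place over $\C$ and holds for any $n$.

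If some $2$-core has $t\geq2$, then $C(\chi)=0$. So assume that $t\leq1$ for all $f$ of type B. We have an orthogonal decomposition $V_I=\bigoplus_\pi V_{I,\pi}$ over the generic $\pi\in\Irr(M_I)$. The dimension of $V_{I,\pi}$ is the multiplicity of $\pi$ in the Harish-Chandra restriction of $\chi$. Put $\kappa(\pi):=\pi(1)/|M_I|_{p'}$.

\begin{lemma}\label{kappa}
If $\pi'$ occurs in the Harish-Chandra restriction of $\pi$, then the component $V_{I,\pi}\to V_{J,\pi'}$ multiplies square lengths by $\kappa(\pi')/\kappa(\pi)$. Otherwise it is zero.
\end{lemma}

\begin{proof}
Let $e$ be the idempotent of $(U\cap M_I,\psi)$ and put $N:=U_J^-\cap M_I$. Let $e'$ be the product of the averaging idempotent of $N$ with the central idempotent of $\pi'$. The component is given by $e'$, and $e$ has rank one in $\pi$. So the factor for the original forms is $\pi(ee')$.

Suppose that $\pi'$ occurs. Then $\pi$ is the only irreducible character of $M_I$ in which both $e$ and $e'$ are non-zero. Evaluating the regular character on $ee'$ gives
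\[\pi(1)\pi(ee')=\frac{|M_I|\,\pi'(1)}{|U\cap M_I|\,|N|\,|M_J|}\sum_{u\in U\cap M_J}\overline{\psi(u)}\pi'(u)=\frac{|M_I|_{p'}\,\kappa(\pi')}{|N|}.\]
The rescaling of the forms removes the factor $|N|$.
\end{proof}

Let $\cC_f$ be the cone of real functions $a$ on the shape of $f$ that increase strictly along rows and weakly down columns. In type B we also require $a>0$ on $\alpha$ and $a\geq0$ on $\beta$. The hyperplanes $a(x)=a(y)$, together with $a(x)=0$ in type B, cut $\cC_f$ into \emph{cells}. We cut $\cC:=\prod_f\cC_f$ by all hyperplanes $a(x)=a(y)$, and for $\eps=-$ also by $a(x)=-a(y)$ and $a(x)=0$.

The \emph{blocks} of a cell $c$ are the level sets of $a$ for $\eps=+$, and of $|a|$ for $\eps=-$. In decreasing order they define the factors of a Levi subgroup $M_c$ as in \eqref{levi}. For $\eps=-$ the \emph{zero block} $\{a=0\}$ and the $2$-cores make up $\tG_{n_0}$. For $\eps=+$ there is no zero block. Let $\pi_c$ be the generic character of $M_c$ to whose cuspidal support each box $x$ of $f$ contributes $\sigma_f$, or $\sigma_f^*$ if $\eps=-$ and $a(x)<0$. By the comparison theorem and Pieri's rule,
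\begin{equation}\label{cells}
\dim V_{I,\pi}=\#\{c\mid(M_c,\pi_c)=(M_I,\pi)\}.
\end{equation}

We first remove the orbits of type A from the unitary groups.

\begin{lemma}\label{induced}
Let $\eps=-$. Let $\chi'\in\Irr(\GL_b(q^2))$ be given by the $\sigma_f$ and $\lambda(f)$ with $f$ of type A, and let $\chi''\in\Irr(\tG_{n-2b})$ be given by the $\lambda(f)$ of type B. Then $C(\chi)$ has a subcomplex isometric to $C(\chi')\otimes C(\chi'')$ whose quotient is exact of torsion $1$.
\end{lemma}

\begin{proof}
Give $\sigma_f$ and $\sigma_f^*$ the signs $1$ and $-1$ if $f$ has type A, and give $\sigma_f$ the sign $0$ in type B. To $(I,\pi)$ attach a word $s\in\{-1,0,1\}^m$ as follows. Each linear factor of $M_I$ contributes the signs of its cuspidal support in increasing order, each repeated $d_f$ times. The factor $\tG_{n_0}$ contributes $d_f$ letters $-1$ for each of its boxes of type A, followed by zeros. The differential does not decrease $s$ lexicographically. So we get a filtration with one quotient $C_s$ for each word.

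Put $s_{m+1}:=0$ and suppose that $s_i<s_{i+1}$ for some $i$. Removing the $i$-th simple root from $I$ matches the pairs $(I,\pi)$ of word $s$ that contain this root with the pairs $(J,\pi')$ of word $s$ that do not. The two factors that are merged in passing from $M_J$ to $M_I$ are either linear with disjoint cuspidal supports, or one is linear with only signs $-1$ and the other is unitary without boxes of type A. In both cases $\pi'$ induces irreducibly to $\pi$. Thus $\dim V_{I,\pi}=\dim V_{J,\pi'}$ and $\kappa(\pi)=\kappa(\pi')$. By Lemma \ref{kappa}, $C_s$ is the cone of an isometric isomorphism.

The only remaining word is the largest one, $s=(1^b,0^{m-b})$. It selects the constituent $\chi'\otimes\chi''$ of the Harish-Chandra restriction to $\GL_b(q^2)\times\tG_{n-2b}$, which has multiplicity one. So $C_s=C(\chi')\otimes C(\chi'')$.
\end{proof}

For the next two lemmas assume that $\eps=+$ or that all occurring $f$ have type B. Then a cell is a chain of shapes $\mu^0\subset\dots\subset\mu^k$ ending in the full shape. Here $\mu^0$ is the zero block (empty for $\eps=+$) and the steps are non-empty vertical strips. The central idempotents of the nested subgroups $\tG_{n'}$ obtained by deleting the first factors in \eqref{levi} act on $V_I$. Pieri's rule is multiplicity free, so they split $V_I$ into orthogonal lines $V_c$. They commute with the maps to $V_J$. Hence $V_c$ is mapped into the sum of the $V_{c'}$ with $c'$ refining $c$.

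Let $p(c,c')$ be the factor by which $V_c\to V_{c'}$ multiplies square lengths, and put
\[w(c):=\prod_{a(x)<a(y)}\xi(x,y)\ \prod_f\prod_{i=0}^{j_f-1}\bigl(1+R_f^{-1}Q_f^{-i}\bigr)^{-1}.\]
Here $j_f$ is the number of boxes of $f$ in the zero block. The cells of maximal dimension are the standard tableaux, and for them this agrees with the earlier $w(\tb)$.

\begin{lemma}\label{coefficient}
If $c'$ refines $c$, then $p(c,c')=w(c')/w(c)$.
\end{lemma}

\begin{proof}
For a tableau $\tb$ refining $c'$ we have $p(c,\tb)=p(c,c')p(c',\tb)$. So it is enough to treat $c'=\tb$.

First let $c$ arise from $\tb$ by joining two consecutive incomparable boxes $x,y$ into one block. We claim that $p(c,\tb)=\xi(x,y)$. If they belong to different $f$, then $\pi_\tb$ induces irreducibly to $\pi_c$ and both sides are $1$. Otherwise, by Lemma \ref{kappa}, a unit vector of $V_c$ is mapped to a vector of square length $1+Q_f^{-1}$ in the seminormal plane $V_\tb\perp V_{\tb'}$. As $\pi_c$ is generic, this vector spans the $(-1)$-eigenspace of $T_s$. The orthogonal projection onto this line is $(Q_f-T_s)/(Q_f+1)$. So \eqref{seminormal} gives the claim.

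Now let $c$ be arbitrary. Any two tableaux refining $c$ are connected by interchanges of such pairs $x,y$ within blocks. By the claim, $p(c,\tb)/w(\tb)$ does not depend on $\tb$. To find its value, we sum over those $\tb$ refining $c$ in which the orbits $f$ appear in one fixed order.

Let $P$ be the product, over all blocks and all $f$, of the Poincar\'e polynomial of $S_j$ at $Q_f^{-1}$, where $j$ is the number of boxes of $f$ in the block. By Lemma \ref{kappa} and the degree formula for the sign representation, $\sum p(c,\tb)$ is the Poincar\'e polynomial of the Hecke algebra of $M_c$ at the inverse parameters:
\[\sum_\tb p(c,\tb)=P\prod_f\prod_{i<j_f}\bigl(1+R_f^{-1}Q_f^{-i}\bigr).\]
On the other hand, \cite[III (1.4)]{Mac} states that
\[\sum_{\rho\in S_j}\prod_{i<l}\frac{u_{\rho(i)}-v\,u_{\rho(l)}}{u_{\rho(i)}-u_{\rho(l)}}=\prod_{i=1}^j\frac{1-v^i}{1-v}.\]
Apply this with $v=Q_f^{-1}$ to the boxes of $f$ in one block. Non-standard orderings contribute $0$, since $\xi(x,y)=0$ for $x$ directly below $y$. Hence $\sum w(\tb)=P\prod_{a(x)<a(y)}\xi(x,y)$, and the constant is $1/w(c)$.
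\end{proof}

\begin{lemma}\label{shelling}
If some $\lambda(f)$ has more than one row, then the number of cells is even, $C(\chi)$ is exact, and $\tau(C(\chi))\in\prod_cw(c)\,(\Q^\times)^2$. Otherwise the number of cells is odd.
\end{lemma}

\begin{proof}
We use the familiar lexicographic shelling. Order the diagrams so that all diagrams $\beta$ come last, and order the boxes row by row. For a cell $c$ let $\tb(c)$ be the tableau that lists each block in this order. Refinement does not decrease $\tb(c)$ lexicographically. So $C(\chi)$ has a filtration with quotients $C_\tb=\bigoplus_{\tb(c)=\tb}V_c$.

Call the gap between two consecutive boxes of $\tb$ \emph{free} if the second box lies in a later row. Call the gap before the first box free if that box lies in some $\beta$. The cells with $\tb(c)=\tb$ are obtained by closing an arbitrary set of free gaps, where closing the initial gap creates the zero block. If $\tb$ has a free gap, then opening it pairs off these cells. By Lemma \ref{coefficient}, $C_\tb$ is then the cone of an isomorphism, and its torsion is $\prod_{\tb(c)=\tb}w(c)^{\pm1}$.

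A tableau without free gaps runs through the rows in decreasing order and does not start in any $\beta$. It exists if and only if all $\beta$ are empty and all other diagrams have at most one row, and it is then unique. This says that every $\lambda(f)$ has at most one row.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

We show that $\det V'=D(\lambda)$. Write $\equiv$ for equality modulo $(\Q^\times)^2$.

In the situation of Definition \ref{defD}, removing the hook of length $h_1$ or $h_2$ leaves a single row. So a $2$-core with $t\geq2$ forces both lengths to be odd. Thus if some $t\geq2$, we have $V'=0$ and $D(\lambda)=1$. Assume from now on that all $t\leq1$.

\medskip\noindent\emph{Reduction to one orbit.}
Some $\lambda(f)$ has more than one row, so $C(\chi)$ is exact by Lemmas \ref{induced} and \ref{shelling}. Put $q^{\ell(c)}:=|U\cap M_c|$. From \eqref{torsion}, \eqref{detVprime} and \eqref{cells} we get
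\[\det V'=\tau(C(\chi))\prod_cq^{\ell(c)} .\]
Modulo $2$, the number of cells in a union of cells is its Euler characteristic $e$ with compact supports. This is multiplicative and independent of the subdivision. By Lemma \ref{shelling}, $e(\cC_f)$ is odd exactly if $\lambda(f)$ has at most one row. In particular $e(\cC)$ is even.

Write $d_x:=d_f$ for a box $x$ of $f$. For $\eps=+$ the number $\ell(c)$ is a constant plus the sum of $d_xd_y$ over the pairs $\{x,y\}$ in a common block. For $\eps=-$ it has the parity of $\lfloor n_0/2\rfloor$, which is a constant plus $\sum_{a(x)=0}d_x$. If $f$ has type A, then $\cC_f$ is invariant under adding constants. So if $x$ belongs to such an $f$ and $y$ does not, $\cC$ is the product of $\R$ with its intersection with the hyperplane $a(x)=a(y)$, and likewise for $a(x)=0$. These terms, and the constants, therefore occur for an even number of cells.

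For a cell $c$ of $\cC_f$ let $b(c)$ be the number of pairs of boxes in a common block. Put $\widetilde w(c):=w(c)Q_f^{b(c)}$ in type A and $\widetilde w(c):=w(c)R_f^{j_f}$ in type B. Tensoring an exact complex with another complex raises its torsion to the Euler characteristic of the latter. So Lemmas \ref{induced} and \ref{shelling} give
\[\det V'=\prod_f\Pi_f^{\ \prod_{g\neq f}e(\cC_g)},\qquad\Pi_f:=\prod_{c\subseteq\cC_f}\widetilde w(c).\]
This is trivial if two of the partitions have more than one row. Otherwise it is $\Pi_f$ for the unique such $f$. We drop the index $f$.

\medskip\noindent\emph{Evaluation of $\Pi$.}
For $c=(\mu^0\subset\dots\subset\mu^k)$ we have $\widetilde w(c)\equiv\varphi_0(|\mu^0|)\prod_i\varphi(\mu^{i-1},\mu^i)$, where
\[\varphi(\mu,\nu):=Q^{\binom{|\nu/\mu|}{2}}\prod_{x\in\mu,\ y\in\nu/\mu}\xi(x,y),\qquad\varphi_0(j):=\prod_{i<j}(RQ^i+1).\]
Here we use that $Q$ is a square in type B. By Lemma \ref{shelling}, the number of chains ending in $\mu$ is odd exactly if $\mu$ is a possibly empty row, lying in $\alpha$ in type B. By Pieri's rule and the identity $(\sum e_i)(\sum(-1)^ih_i)=1$ for symmetric functions, the number of chains from $\nu$ to the full shape is odd exactly if the complement of $\nu$ is a horizontal strip. Call such $\nu$ \emph{admissible}.

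Thus only two kinds of factors survive: the $\varphi_0(j)$ with $(\emptyset,(1^j))$ admissible, and the $\varphi(\mu,\nu)$ with $\mu$ a row and $\nu$ admissible. In the latter, the shapes $\nu=(\emptyset,(1^j))$ give squares. The other shapes are $\nu=((a,1^l),(1^j))$ with $a\geq1$, where $j=0$ in type A. Each occurs with $\mu=(a)$ and with $\mu=(a-1)$. In the product of these two factors only the $\xi(x,y)$ with $x=(1,a)$ remain, and they telescope:
\begin{equation}\label{telescope}
\varphi((a),\nu)\,\varphi((a-1),\nu)\equiv(Q^{a+l}-1)(Q^a-1)\cdot(RQ^{a+j-1}+1)(RQ^{a-1}+1).
\end{equation}
The last two factors are omitted in type A.

Suppose that $\beta=\emptyset$, or that $f$ has type A and $\alpha:=\lambda(f)$. Admissible $\nu$ of this form only exist if $\alpha=(\alpha_1,\alpha_2,1^r)$. They are given by $\alpha_2\leq a\leq\alpha_1$, $l\in\{r,r+1\}$ and $j=0$. We obtain
\begin{equation}\label{resultA}
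\Pi\equiv(Q^{\alpha_1+r+1}-1)(Q^{\alpha_2+r}-1).
\end{equation}
In type A this is $D(\lambda)$.

Suppose that $\beta\neq\emptyset$. Then admissibility requires $\beta=(b,1^r)$ and $j\in\{r,r+1\}$. If $\alpha$ has more than one row, then $l$ takes two values or none, and $\Pi\equiv1$. If $\alpha=(\alpha_1)$ with $\alpha_1\geq0$, then $l=0$ and $1\leq a\leq\alpha_1$. Together with $\varphi_0(r)\varphi_0(r+1)\equiv RQ^r+1$, formula \eqref{telescope} gives
\begin{equation}\label{resultB}
\Pi\equiv RQ^{\alpha_1+r}+1=x^{2t+1+2\alpha_1+2r}+1,\qquad x=q^{|f|}.
\end{equation}

It remains to express the type B results by $\mu:=\lambda(f)$. We have $\mu_2\geq1\geq\mu_3$ if and only if
\[\{\mu_i-i\mid i\geq1\}=\{p_1,p_2\}\cup(\Z_{\leq-2}\setminus\{p_0\})\quad\text{with }p_1,p_2\geq-1>p_0 .\]
Then $\{h_1,h_2\}=\{p_1-p_0,p_2-p_0\}$. If $p_2-p_0$ is even, removing this hook leaves the row $(p_1+1)$, so $p_1$ has the parity of $t-1$. Hence both hooks are even exactly for the quotients $((\alpha_1,\alpha_2,1^r),\emptyset)$, and they are then twice the exponents in \eqref{resultA}. Exactly one is even precisely for the quotients $((\alpha_1),(b,1^r))$. In that case $p_1=t-1+2\alpha_1$ and $p_0=-t-2-2r$, so the odd hook length is the exponent in \eqref{resultB}. This proves $\det V'=D(\lambda)$.

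Lemma \ref{sylow} now gives the theorem, except for $\eps=-$, $q=2$ and odd $n$. In that case $\dim V'=\sum_I3^{|I|}\dim V_I$ is divisible by $4$, because $C(\chi)$ is exact. So $\Delta(V')=(\delta,D(\lambda))$ and $\Delta(V'')=\frac{\chi(1)}2(-1,-1)$. \qed

\section{The unitary discriminants for $q$ odd}\label{secodd}

\subsection{The strategy for $q$ odd}

Let $q$ be odd and $q^*:=(-1)^{(q-1)/2}q$. Let $\chi\in\Irr(G)$ have even degree. The index of $G$ in $\tG$ may now be even, so we work in $G$ itself. Write $V=V_T\perp V_U$, where $V_T$ is the fixed space of $U$, and let $\chi_T$ be the character of $T$ on $V_T$. We will see that
\[N:=\frac{\chi(1)-\chi_T(1)}{q-1}\]
is an integer. So both summands have even dimension, and $\Delta_L(\chi)=\Delta(V_T)+\Delta(V_U)$. We compute both terms with Lemma \ref{pair}, taking for $A$ the root groups in the case of $V_U$ and the torus in the case of $V_T$.

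\subsection{The discriminant of $V_U$}

Any $z\in L$ of norm $1$ has the form $b/\bar b$, and its \emph{spinor norm} is $\sn(z):=b\bar b\in K^\times/(K^\times)^2$. This is a homomorphism with $\sn(-1)=-\delta$, and $\sn(z)=2+z+\bar z$ for $z\neq-1$. For a Hermitian space $Y$ of dimension divisible by $q-1$ put
\[\partial(Y):=\Delta(Y)+\frac{\dim Y}{q-1}\,(\delta,q^*).\]

\begin{lemma}\label{layer}
Let $X\cong(\F_q,+)$ act on $Y$ by isometries, without non-zero fixed vectors. Let $\T$ be an isometry of finite order that normalises $X$ and acts on it by a generator of $\F_q^\times$. For $1\neq\psi\in\Irr(X)$ put $z:=\det(\T^{q-1}|Y_\psi)$. Then $q-1$ divides $\dim Y$, $z\in L$, and $\partial(Y)=(q^*,\sn(z))$.
\end{lemma}

\begin{proof}
The element $\T$ permutes the $q-1$ weight spaces transitively. So $k:=\dim Y_\psi$ and the characteristic polynomial of $r:=\T^{q-1}$ on $Y_\psi$ do not depend on $\psi$. In particular this polynomial has coefficients in $L$.

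The element $g:=\T^{(q-1)/2}$ inverts $X$. Let $y$ be $\sqrt\delta\,g$ on $\ker(1+r)$ and $g+g^{-1}$ on the orthogonal complement. Then $y$ is self-adjoint and invertible. Let $b\in L$ be the product, over the eigenvalues $\zeta$ of $r$ on $Y_\psi$, of $1+\zeta$ if $\zeta\neq-1$ and of $\sqrt\delta$ if $\zeta=-1$. Then $b/\bar b=z$ and $\det(y^2|Y_\psi)=b\bar b$.

The image of $\Q X$ is a product of $(q-1)/(p-1)$ copies of $\Q(\zeta_p)$. Let $x$ have all components equal to $\zeta_p-\zeta_p^{-1}$. Then Lemma \ref{pair} applies with $a=(p^*)^{(q-1)/(p-1)}$, which is $q^*$ up to a square. It gives $\Delta(Y)=(q^*,\delta^k\sn(z))$.
\end{proof}

\begin{corollary}\label{good}
Let an $\F_q$-vector space $X$ act on $Y$ by isometries, without non-zero fixed vectors. If an isometry $\T$ with $\T^{q-1}=1$ acts on $X$ by a generator of $\F_q^\times$, then $\partial(Y)=0$.
\end{corollary}

\begin{proof}
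Decompose $Y$ according to the $\F_q$-lines in $\Irr(X)$, which are Galois stable, and apply Lemma \ref{layer}.
\end{proof}

Such an element $\T\in T$ exists for every root group other than those of the roots $2e_i$ of the unitary groups. Indeed, let $a$ generate $\F_q^\times$. For $\eps=+$ and the root $e_i-e_j$ take the entries $a$ at $i$ and $a^{-1}$ at a third place. For $\eps=-$ and the roots $e_i\pm e_j$ and $e_i$ take $t_i=a$. The roots $2e_i$ contribute the following invariant.

\begin{definition}\label{defz}
Let $\eps=-$ and $M:=G\cap(\GL_1(q^2)^{m-1}\times\GU_{n-2m+2}(q))$. Let $\chi_M$ be the Harish-Chandra restriction of $\chi$ to $M$. Fix a generator $\gamma$ of $\F_{q^2}^\times$. Let $\T\in T$ have $t_m=\gamma$, and $t_{m-1}=\gamma^{-1}$ for even $n$, resp.\ $t_0=\gamma^{q-1}$ for odd $n$. All other $t_i$ are $1$. Put
\[z(\chi):=\begin{cases}\prod_\rho\rho(\T^{q-1})/\rho(1)&\text{if $n$ is even,}\\
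(-1)^s\,(\det\chi_T)(\T)&\text{if $n$ is odd.}\end{cases}\]
Here $\rho$ runs through the non-linear irreducible constituents of $\chi_M$, and $s$ is the number of non-linear irreducible constituents of the restriction of $\chi_M$ to $B\cap\SU_3(q)$. Both are counted with multiplicities.
\end{definition}

By the table in \cite[Proposition 4.3]{HN25}, $s$ has the parity of the number of constituents of $\chi_M|_{\SU_3(q)}$ of degree $q^2-q$, $q^2-q+1$, $q(q^2-q+1)$, $(q+1)(q^2-1)$ or $(q+1)(q^2-1)/3$.

\begin{proposition}\label{VU}
The number $N$ is an integer. If $\eps=-$ and $m$ is odd, then $\partial(V_U)=(q^*,\sn(z(\chi)))$. Otherwise $\partial(V_U)=0$.
\end{proposition}

\begin{proof}
Choose a series of normal subgroups of $B$ in $U$ whose factors are root groups. Their fixed spaces decompose $V_U$ orthogonally into \emph{layers}, on each of which one root group acts without non-zero fixed vectors. For $\eps=+$ Corollary \ref{good} applies to all layers.

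Let $\eps=-$, and let $Z$ be the abelian normal subgroup of $B$ with the roots $e_i+e_j$ and $2e_i$. The layers of $V_U$ that are fixed by $Z$ have $\partial=0$. The rest of $V_U$ is the orthogonal sum of spaces $V_\ell$, one for each $\F_q$-line $\ell$ in $\Irr(Z)$. Identify $\Irr(Z)$ with the Hermitian forms on $\F_{q^2}^m$. The group
\[H:=\{g\in\GL_m(q^2)\mid\det g\in\F_q^\times\}\leq\SU_n(q)\]
permutes the $V_\ell$. The number of forms of rank $r$ is
\[\genfrac{[}{]}{0pt}{}{m}{r}_{q^2}\,q^{\binom r2}\prod_{i=1}^r\bigl(q^i+(-1)^i\bigr).\]
For $r<m$ they form one $H$-orbit. For $r=m$ they form two orbits of equal length, distinguished by the square class of the determinant.

Let $r\geq2$ and $m\geq3$. Then all these orbit lengths are divisible by $2(q-1)$. So each $H$-orbit of lines has even length. The corresponding sum of spaces $V_\ell$ has determinant $1$ and dimension divisible by $2(q-1)$, hence $\partial=0$. If $r=m=2$, then $\ell$ is conjugate to a line of forms with zero diagonal. The elements $t_1\in\F_q^\times$ act on such a line by scalar multiplication, so $\partial(V_\ell)=0$ by Corollary \ref{good}.

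The $(q^{2m}-1)/(q^2-1)$ lines of rank $1$ are conjugate, and their number has the parity of $m$. One of them, $\ell_0$, consists of the characters that are trivial on all root groups in $Z$ except the group $X$ of $2e_m$. The space $V_{\ell_0}$ is $B$-stable. Let $Y\leq V_{\ell_0}$ be the fixed space of the unipotent radical of $BM$. Its complement consists of layers for the roots $e_i-e_j$ and $e_i$ with $i<m$. So Corollary \ref{good} and Lemma \ref{layer} give
\[\partial(V_U)=m\,\partial(V_{\ell_0})=m\,\partial(Y)=m\,(q^*,\sn(z)),\qquad z=\det(\T^{q-1}|Y_\psi).\]
Here $Y$ is the complement of the $X$-fixed space in the module affording $\chi_M$.

For even $n$ the element $\T^{q-1}$ is central in $M$. The irreducible characters of $M$ are restrictions of those of $\GL_1(q^2)^{m-1}\times\GU_2(q)$, as this group is generated by $M$ and its own centre. The non-linear ones contain $\psi$ exactly once. So $z=z(\chi)$.

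For odd $n$ the element $\T$ lies in the perfect group $\SU_3(q)$, so $(\det\chi_M)(\T)=1$. Let $s_1$ be the number of constituents of $Y$ for $B\cap\SU_3(q)$. They have degree $q(q-1)$, so $\dim Y_\psi=qs_1$ and $\det(\T|Y)=(-1)^{s_1}z$. Each of the other $s-s_1$ non-linear constituents has even degree $j=(q^2-1)/\gcd(3,q+1)$. There $\T$ permutes $j$ lines cyclically and $\T^{3j}=1$, so the determinant of $\T$ is $-1$ times a cube root of unity. The linear constituents make up $\chi_T$. Hence $(z\,z(\chi))^3=1$, and $\sn(z)=\sn(z(\chi))$.
\end{proof}

\begin{remark}\label{othertypes}
Consider any connected reductive group over $\F_q$, $q$ odd, whose relative root system has no component of type $A_1$, $C_r$ $(r\geq2)$ or $BC_r$. Every root then takes the value $1$ on some coroot, so Corollary \ref{good} applies to all layers. Hence every irreducible character $\chi$ outside the principal series satisfies $\Delta_L(\chi)=\frac{\chi(1)}{q-1}(\delta,q^*)$.
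\end{remark}

\subsection{The discriminant of $V_T$}\label{secVT}

Assume that $\chi_T\neq0$. Then $\chi_T=k\sum_{\theta\in\Omega}\theta$ for one $W$-orbit $\Omega\subseteq\Irr(T)$. Extend $\theta\in\Omega$ to the diagonal torus of $\tG$, and let $\theta_i$ be its component at the $i$-th entry, where $1\leq i\leq n$ for $\eps=+$ and $1\leq i\leq m$ for $\eps=-$. We use two invariants, which do not depend on these choices.
\begin{itemize}
\item Put $\iota:=1$ if $\eps=+$ and at least two characters occur with odd multiplicity among the $\theta_i$, or if $\eps=-$ and $\theta_i^{q+1}\neq1$ for some $i$. Otherwise put $\iota:=0$.
\item Put $E:=L(\theta)$ and $\Gamma:=\Gal(E/L)$. Let $d\in K^\times/(K^\times)^2$ be the discriminant of the real subfield $E^+$ over $K$.
\end{itemize}
The group $\Gamma$ acts freely on $\Omega$. The class $d$ is trivial unless the Sylow $2$-subgroup of $\Gamma$ is cyclic and non-trivial. In that case $K(\sqrt d)$ is the quadratic extension of $K$ in $E^+$.

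For a lift $\dot w\in G$ of $w\in W$ let $Y_{\dot w}$ be the operator on $V_T$ given by $\dot w$ followed by averaging over $U$. It maps $V_\theta$ to $V_{w\theta}$ and has adjoint $Y_{\dot w^{-1}}$. Put $J(w,\theta):=\det(Y_{\dot w}^*Y_{\dot w}|V_\theta)$. Over $E$ we then have $\det V_{w\theta}=J(w,\theta)\det V_\theta$.

\begin{lemma}\label{J}
Up to rational squares, $J(w,\theta)$ has the following values.
\begin{itemize}
\item[a)] For $\eps=+$ it is $q^{kj}$, where $j$ is the number of inversions $(i,i')$ of $w$ with $\theta_i\neq\theta_{i'}$.
\item[b)] For $\eps=-$ it is $1$ if $w\in S_m$. It is $q^k$ if $w$ is the $i$-th sign change and $\theta_i^{q+1}\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The operators multiply along reduced expressions. Let $s$ be a simple reflection, $G_s$ its rank one subgroup, $\dot s\in G_s$ and $q_s:=|U\cap G_s|$. The Bruhat decomposition of $G_s$ gives
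\[q_s\,Y_{\dot s}^*Y_{\dot s}=1+\sum_tt\,Y_{\dot s},\]
with $q_s-1$ elements $t\in T\cap G_s$. If $s\theta\neq\theta$, the sum vanishes on $V_\theta$, because the left side preserves $V_\theta$. If $G_s=\SL_2(q_s)$, then $t$ runs through $T\cap G_s$. The sum then vanishes unless $\theta$ is trivial on $T\cap G_s$, in which case $Y_{\dot s}$ is self-adjoint on $V_\theta$ with eigenvalues in $\{1,-q_s^{-1}\}$.

This proves a), and also the first part of b), where $q_s=q^2$. The $i$-th sign change has a reduced expression $v^{-1}s_mv$ with $v\in S_m$, and $q_{s_m}\in\{q,q^3\}$. Since $n\geq3$, it moves $\theta$ exactly if $\theta_i^{q+1}\neq1$.
\end{proof}

Let $\Sigma$ be the set of transpositions $(2i-1,2i)$ if $\eps=+$, and the set of sign changes if $\eps=-$. The standard Sylow $2$-subgroup $P$ of $W$ is generated by $\Sigma$ and by certain involutions in $S_m$, which we call \emph{swaps}. For $\eps=+$, the group $S_m$ acts here by permuting the pairs $(2i-1,2i)$.

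Let $\Omega_0$ be the set of weights fixed by $\Sigma$. It is stable under $P$ and $\Gamma$, and it is empty exactly if $\iota=1$. If $\iota=0$, then $\Omega_0$ is one $S_m$-orbit, and $J(w,\theta)$ is a square for $w\in S_m$ and $\theta\in\Omega_0$.

Moreover, for $\iota=0$ the numbers $|\Omega_0|$ and $|\Omega|$ have the same $2$-part. For $\eps=-$ the sets are equal. To see it for $\eps=+$, let $C$ be the group of characters of $\tG/G$ that preserve the $W$-orbit of the extension of $\theta$. If the $n_j$ are the multiplicities among the $\theta_i$, then
\[|C|\,|\Omega|=\frac{n!}{\prod n_j!},\qquad|C|\,|\Omega_0|=\frac{m!}{\prod\lfloor n_j/2\rfloor!}.\]
These have the same $2$-part, as at most one $n_j$ is odd.

\begin{proposition}\label{VTeven}
Let $|\Omega|$ be even. Put $b:=-q$ if $\eps=-$, $n$ is even and $\theta_i(-1)=-1$ for some $i$. Put $b:=\delta q^\iota$ otherwise. Then $\Delta(V_T)=\frac{\chi_T(1)}2\,(\delta d,b)$.
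\end{proposition}

\begin{proof}
First let $|\Gamma|$ be odd. Then $d=1$, and we may assume that $E=L$. Match each weight outside $\Omega_0$ with its image under the first element of $\Sigma$ that moves it. By Lemma \ref{J} each pair contributes $q^k$ to $\det V_T$. The number of pairs is $|\Omega|/2$ if $\iota=1$, and it is even if $\iota=0$. The weights in $\Omega_0$ are even in number and their spaces have equal determinants. So $\Delta(V_T)=\frac{k|\Omega|}2(\delta,-q^\iota)$. This is the assertion, as $(\delta,-\delta)=0$.

Now let $|\Gamma|$ be even. Each $\Gamma$-orbit $O\subseteq\Omega$ defines an $L$-subspace $V_O$, which is the trace of the $E/E^+$-Hermitian space $V_\theta$ for $\theta\in O$. The numbers $J(w,\theta)$ needed to connect any two weights are rational, so their norms from $E^+$ are squares. By \eqref{transfer} all $V_O$ have the same determinant. Hence $\Delta(V_T)=|\Omega/\Gamma|\,\Delta(V_O)$. If $|\Omega/\Gamma|$ is even, both sides of the assertion vanish.

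Let $|\Omega/\Gamma|$ be odd. Then $P$ stabilises some orbit $O$, which we can choose in $\Omega_0$ if $\iota=0$. The stabiliser of $O$ in $W$ is transitive on $O$ and commutes with the regular abelian group $\Gamma$. So it acts through a surjection onto $\Gamma$, and $P$ maps onto the Sylow $2$-subgroup of $\Gamma$. As $P$ is generated by involutions, this subgroup is elementary abelian.

If $\iota=1$, choose $w\in\Sigma$ moving $\theta\in O$. In the case $b=-q$ take a sign change with $\theta_i(-1)=-1$. If $\iota=0$, choose a swap $w$ moving $\theta$. In all cases $w$ acts on $O$ as an involution $\sigma\in\Gamma$, and $J(w,\theta)$ is $q^{\iota k}$ up to a rational square.

Swaps lift to involutions of determinant $1$. So do the transpositions for $\eps=+$ and the sign changes for odd $n$, by inserting $-1$ at a fixed coordinate. For even $n$ the $i$-th sign change has a lift in $\SU_2(q)$ whose square is the element with $t_i=-1$. Thus $Y_{\dot w}$ is skew-adjoint on $V_O$ in the case $b=-q$, and self-adjoint otherwise. Accordingly put $y:=\sqrt\delta\,Y_{\dot w}$ or $y:=Y_{\dot w}$. Then $\delta^k\det(y^2|V_\theta)=b^k$ up to a square.

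Choose $0\neq x_0\in E^+$ with $\sigma(x_0)=-x_0$. The norm of $x_0^2$ from the fixed field of $\sigma$ in $E^+$ down to $K$ represents $d$. Lemma \ref{pair} with $x=\sqrt\delta\,x_0$ yields
\[\Delta(V_T)=\Delta(V_O)=k\,(\delta^{|\Gamma|/2}d,\,b).\]
If $|\Gamma|\equiv2\pmod4$, this is the assertion. Otherwise the Sylow $2$-subgroup of $\Gamma$ is not cyclic. Then $d=1$ and both sides vanish.
\end{proof}

\begin{proposition}\label{VTodd}
Let $|\Omega|$ be odd and let $\chi_\lambda\in\Irr(\tG)$ lie above $\chi$. Then $k$ is even, and with $D_f$ from \eqref{gram}
\[\Delta(V_T)=\Bigl(\delta,\,(-1)^{k/2}\prod_{k_f\text{ even}}D_f^{k/k_f}\Bigr).\]
\end{proposition}

\begin{proof}
The number $k$ is even because $\chi_T(1)$ is. As $|\Gamma|$ is odd we may assume that $E=L$. The group $P$ fixes a weight, so $\iota=0$. Thus $\Omega$ is an orbit of $S_r$, where $r=n$ for $\eps=+$ and $r=m$ for $\eps=-$. By Lemma \ref{J} all weight spaces have the same determinant, so $\Delta(V_T)=\Delta(V_\theta)$.

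The distinct $\theta_i$ correspond to the $f$ with non-empty shape. Given such an $f$, choose $\theta$ so that the coordinates belonging to $f$ come last. The generators of $\mathcal H_f$ then belong to simple reflections $s$ of $W$. On $V_\theta$ they are rational combinations of $1$ and the central idempotent of $\Q G_s$ for the characters of degree prime to $p$. In particular they are self-adjoint and defined over $L$. So if $k_f$ is even, an $\mathcal H_f$-submodule that is a sum of $j$ copies of $S_f$ has determinant $D_f^{\,j}$.

Define $C$ as above, for either $\eps$. If $C=1$, then $\chi_\lambda$ restricts irreducibly and $V_\theta=\bigotimes S_f$. Some $k_f$ is even, so $\det V_\theta=D_f^{k/k_f}$. If a second $k_f$ is even, all exponents $k/k_f$ are even. The assertion follows.

Let $C\neq1$. This group permutes the distinct $\theta_i$ freely, say with $j$ orbits, and preserves their multiplicities. So $(|C|!)^j$ divides the multinomial coefficient $|C|\,|\Omega|$. Hence $|C|=2$ and $j=1$. There are then two orbits $f,f'$, and $|\Omega|=\frac12\binom r{r/2}$, so $r$ is a power of $2$. For $\eps=-$ the number $n$ is even, since the coordinate $t_0$ would force $C=1$, and both $2$-cores are empty. We show that $\det V_\theta=1$ and that the exponents in the assertion are even.

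If $\lambda(f)=\lambda(f')$, then $\chi_\lambda$ splits into two constituents and $k=k_f^2$. So $k_f$ is even and $V_\theta$ is a sum of $k_f$ copies of $S_f$. Otherwise $\chi_\lambda$ restricts irreducibly and $k=2k_fk_{f'}$. Then $V_\theta$ is the sum of two weight spaces of $\tG$. They are the isotypic components for the Hecke algebra of the last $r/2$ coordinates, so they are defined over $L$. The element $w$ exchanging the two halves of the coordinates interchanges them. For $\eps=+$ it has $(n/2)^2$ inversions, an even number. By Lemma \ref{J}, applied to $\tG$, the two components have the same determinant.
\end{proof}

\subsection{The unitary discriminants of $G$ for $q$ odd}

Propositions \ref{VU}, \ref{VTeven} and \ref{VTodd} together prove the following theorem.

\begin{theorem}\label{odd}
Let $q$ be odd and let $\chi\in\Irr(G)$ have even degree. Let $\chi_T=k\sum_{\theta\in\Omega}\theta$ be its Harish-Chandra restriction to $T$. Then
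\[\Delta_L(\chi)=\Delta_T+\frac{\chi(1)-\chi_T(1)}{q-1}\,(\delta,q^*)+
\begin{cases}(q^*,\sn(z(\chi)))&\text{if $\eps=-$ and $n\equiv2,3\pmod4$,}\\0&\text{otherwise.}\end{cases}\]
Here $z(\chi)$ is the root of unity from Definition \ref{defz}. With $\iota$ and $d$ from Section \ref{secVT} and $D_f$ from \eqref{gram}, the class $\Delta_T$ is given by the first row of the following table that applies.
\begin{center}
\begin{tabular}{ll}
\toprule
condition & $\Delta_T$\\
\midrule
$\chi_T=0$ & $0$\\[3pt]
$|\Omega|$ odd & $\bigl(\delta,(-1)^{k/2}\prod_{k_f\text{ even}}D_f^{k/k_f}\bigr)$\\[3pt]
$\chi_T(1)\equiv0\pmod4$ & $0$\\[3pt]
$\eps=-$, $n$ even, $\theta_i(-1)=-1$ for some $i$ & $(\delta d,-q)$\\[3pt]
all other cases & $(\delta d,\delta q^\iota)$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}\label{thirteen}
The class $d$ cannot be omitted, even for $n=3$. Let $G=\SL_3(13)$, let $\alpha$ be a character of $\F_{13}^\times$ of order $12$, and let $\chi$ be induced from the character $(\alpha,\alpha^5,1)$ of $B$. Then $\chi$ is irreducible of degree $14\cdot183$, and $L=\Q(\chi)=\Q(\sqrt{-1})$. We have $|\Omega|=6$, $k=\iota=1$ and $E=\Q(\zeta_{12})$, so $d=3$. As $13$ is a norm from both $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$,
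\[\Delta_L(\chi)=(-3,-13)+213\,(-1,13)=(-1,-3).\]
The unitary discriminant is therefore $-3$. This differs from the value $-1$ stated in \cite[Theorem 3.4]{HN25}, because $3$ is not a norm from $L$.

Here is an independent check. The character $\chi$ is Harish-Chandra induced, with odd index $183$, from the character $\pi$ of $\GL_2(13)$ attached to $(\alpha,\alpha^5)$. The field of $\pi$ is also $L$. Its restriction to $\SL_2(13)$ is irreducible and rational. For the Borel subgroup it splits into a plane on which the torus acts with order $3$, and a $12$-dimensional space on which $U$ has no fixed vector. So its determinant is $3\cdot13$. The proof of \cite[Theorem 3.1]{HN25} uses that $-1\in\GL_2(q)$ acts non-trivially, which fails for $\pi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} O.~Braun and G.~Nebe, \emph{The orthogonal character table of $\SL_2(q)$}, J. Algebra 486 (2017).

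\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Duality for representations of a reductive group over a finite field}, J. Algebra 74 (1982).

\bibitem{DJ} R.~Dipper and G.~James, \emph{Blocks and idempotents of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) 54 (1987).

\bibitem{DJM} R.~Dipper, G.~James and E.~Murphy, \emph{Gram determinants of type $B_n$}, J. Algebra 189 (1997).

\bibitem{DVV} O.~Dudas, M.~Varagnolo and E.~Vasserot, \emph{Categorical actions on unipotent representations I. Finite unitary groups}, arXiv:1509.03269.

\bibitem{GM} M.~Geck and G.~Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem{Hoyer} L.~Hoyer, \emph{Orthogonal determinants of $\GL_n(q)$}, arXiv:2412.10797.

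\bibitem{HN23} L.~Hoyer and G.~Nebe, \emph{Orthogonal determinants of $\SL_3(q)$ and $\SU_3(q)$}, arXiv:2308.09577.

\bibitem{HN25} L.~Hoyer and G.~Nebe, \emph{Unitary discriminants of $\SL_3(q)$ and $\SU_3(q)$}, arXiv preprint, November 2025.

\bibitem{BOI} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book of Involutions}, American Mathematical Society, 1998.

\bibitem{LS} G.~Lusztig and B.~Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra 49 (1977).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MT} A.~S.~Merkurjev and J.-P.~Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. Reine Angew. Math. 461 (1995).

\bibitem{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem{Nebe} G.~Nebe, \emph{Unitary discriminants of characters}, preprint.

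\bibitem{NP} G.~Nebe and R.~Parker, \emph{Orthogonal stability}, J. Algebra 614 (2023).

\bibitem{Sch} W.~Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.

\end{thebibliography}
\end{document}
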